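# Channels with Finite Look-Ahead at the Encoder Have No Single-Letter Capacity Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study memoryless channels with an i.i.d. state that the encoder sees $d$ symbols in advance. For $d=0$ and $d=\infty$, the capacity has a single-letter formula and feedback does not increase it. We prove that for every finite $d\ge1$ the capacity has no single-letter or finite-letter formula, with or without feedback. This holds already for a ternary memory with defective cells, whose capacity is shown to have infinitely many kinks as a function of one defect rate. We also prove that it is undecidable whether feedback increases the capacity of a given channel with $d=1$, even on fixed alphabets. Finally, we give a channel on which one symbol of look-ahead with feedback attains the Gel'fand–Pinsker capacity, while no finite look-ahead without feedback does.

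**Index Terms:** channel capacity, channels with feedback, look-ahead, single-letter characterization, state information, undecidability.

## I. Introduction

Two classical theorems describe a memoryless channel whose i.i.d. state is known at the encoder. Shannon [1] found the capacity when each state is revealed as it occurs. Gel'fand and Pinsker [2] found it when the whole sequence is revealed in advance. Both answers are single-letter, and feedback changes neither [3]. Between them lies the *look-ahead* (LA) channel, in which the encoder sees the current state and the next $d$ states.

Weissman and El Gamal [4] gave convergent sequences of bounds on the LA capacity and asked whether feedback can increase it. Shemuel, Sabag and Permuter [5] treated the LA channel with feedback as a finite-state channel (FSC) with state known at the encoder. They obtained a multi-letter formula, a dynamic program and single-letter lower bounds, and noted that no computable expression for the LA capacity was known. Recently, Gorle, Ho and Weissman [6] solved the binary example of [5] for $d=1$ and showed that feedback increases its capacity. Two general questions remain. Is there a formula for the LA capacity? Is there a criterion for when feedback helps?

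We answer both questions negatively. For every $d\ge1$, no formula with finitely many auxiliary variables of bounded cardinality gives the capacity, with or without feedback. Our example is deterministic, and is a variant of the defective memory of Kuznetsov and Tsybakov [7]. For $d=1$, no algorithm decides whether feedback increases the capacity. We also show that on a single channel feedback increases the capacity for all finite $d\ge1$.

Negative results of this kind are known for channels with memory. Elkouss and Pérez-García [8] proved that the capacity of FSCs is uncomputable by embedding probabilistic automata, and Agarwal [9] deduced that certain finite-letter characterizations do not exist; see also [10], [11]. We borrow the use of automata from [8]. O-minimality, our tool for excluding formulas, was recently used to exclude closed forms for a one-bit MIMO channel [12]. The FSC constructions build the required memory into the channel law, which is impossible here. Our channel is memoryless, and the encoder is free to ignore the future. We must therefore show that every *optimal* encoder creates long memory on its own.

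The paper proceeds as follows. Section II describes the setting and the cited results that we use. Section III states the main results. Section IV relates capacity to output entropy and treats a first example. Sections V and VI prove the two main theorems, and Section VII concludes. Three technical lemmas are proved in the appendices.

## II. The Communication Setup and Preliminaries

### A. Notation

We write $S_i^j=(S_i,\dots,S_j)$, $S^j=S_1^j$ and $[n]=\{1,\dots,n\}$. Logarithms are to base 2, $h_2$ is the binary entropy, and $\ell(x)=x\log x$. Distributions are row vectors, and $\delta_a$ is the point mass at $a$.

### B. The Setting

The alphabets $\mathcal X,\mathcal Y,\mathcal S$ are finite. The states $S_t$ are i.i.d. with law $P_S$, and $Y_t$ is drawn from $W(\cdot|X_t,S_t)$. With LA $d$, the input $X_t$ is a function of the message $M$ and of $S^{t+d}$. With feedback it may also depend on $Y^{t-1}$. The decoder sees only $Y^n$. The capacities, under vanishing average error probability, are $C_d$ without feedback and $C_d^{\rm fb}$ with feedback. The Gel'fand–Pinsker capacity is $C_\infty$.

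### C. Finite-Letter Formulas

Fix $d$ and the alphabets.

**Definition 1.** A *finite-letter formula* is an expression built from the entries of $P_S$ and $W$, real constants and finitely many real variables. It may use finitely many arithmetic operations, logarithms, suprema and infima, subject to Boolean combinations of equalities and inequalities between such expressions.

This covers every max–min of entropies over a fixed number of channel uses, with any Markov or independence constraints. The auxiliary variables may have any cardinalities determined by $d$ and the alphabets. Auxiliary variables with no cardinality bound are not covered; see [13] for that broader notion.

Every finite-letter formula is first-order definable in $(\mathbb R,+,\cdot,<,\exp)$. This structure is o-minimal by Wilkie's theorem [14], which has the following consequence [15, Ch. 7].

**Fact 1.** A real function on an interval that is definable in $(\mathbb R,+,\cdot,<,\exp)$ is differentiable outside a finite set.

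### D. Probabilistic Automata

An *automaton* consists of two rational stochastic $46\times46$ matrices $M_1,M_2$, a rational distribution $\alpha$, and a rational column vector $\beta\in[-1,1]^{46}$. The vector $\beta$ is the usual acceptance vector minus the cutpoint. The automaton *accepts* a word $w=w_1\cdots w_j$ over $\{1,2\}$ if $\alpha M_w\beta>0$, where $M_w=M_{w_1}\cdots M_{w_j}$.

**Fact 2** ([16, Th. 2.1]; see also [17]). It is undecidable whether a given automaton accepts some word.

## III. Main Results

**Theorem 1.** There is a deterministic channel $W$ with $|\mathcal X|=3$, $|\mathcal Y|=13$ and $|\mathcal S|=20$ that has the following property. For every $d\ge1$ there are strictly positive state distributions $P_\theta$, $\theta\in[1.7,2]$, whose entries are rational functions of $\theta$, such that $C_d=C_d^{\rm fb}$ is non-differentiable at infinitely many values of $\theta$.

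Theorem 1 is proved in Section V. Together with Fact 1, it gives our main conclusion.

**Corollary 1.** For every finite $d\ge1$, neither $C_d$ nor $C_d^{\rm fb}$ has a finite-letter formula.

An LA channel is a strongly connected FSC with state $S_t^{t+d}$ known causally at the encoder. Hence the feedback capacity studied in [5] has no finite-letter formula either.

**Theorem 2.** There are fixed alphabets, a fixed $P_S$, an integer $q$, and an algorithm that converts each automaton into a rational channel $W$ such that

$$C_0=C_1=\log(4q),\qquad C_1^{\rm fb}>\log(4q)\iff\text{the automaton accepts some word.}$$

Consequently, it is undecidable whether $C_1^{\rm fb}>C_1$, whether $C_1^{\rm fb}>C_0^{\rm fb}$, and whether $C_1^{\rm fb}$ exceeds the constant $\log(4q)$.

Theorem 2 is proved in Section VI. Both theorems concern exact values, and are consistent with the convergent bounds of [4], [5].

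**Theorem 3.** There is a channel with three states for which $C_1^{\rm fb}=C_\infty=\log3$, while for every finite $d$,

$$C_d\le\log3-\frac1{3(d+1)}.$$

Thus feedback increases the capacity of this channel for every finite $d\ge1$. The proof, in Section IV-B, introduces the mechanism behind Theorem 2.

## IV. Capacity and Output Entropy

### A. Policies

A *policy* is an encoder with the message fixed. By Fano's inequality, a reliable code of rate $R$ satisfies

$$nR\le H(Y^n)-H(Y^n|M)+o(n).\tag{1}$$

So if every policy has $H(Y^n)\ge nH_0-O(1)$, the capacity is at most $\log|\mathcal Y|-H_0$.

Conversely, let a random variable $V$, independent of the states, select among policies that use only $S^n$. Successive blocks then form a memoryless channel with input $V$, so $I(V;Y^n)/n$ is achievable.

A feedback policy is *Markov* if $X_t$ is a function of $(Y^{t-1},S_t^{t+d})$. The next lemma parallels the reduction to the current state in the converse of [5].

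**Lemma 1.** Let $S_1$ have any law, independently of the later states. For every feedback policy there is a Markov policy whose $H(Y^n)$ is no larger. The same holds for $H(Y^n|\tau^{n+d})$, if $\tau_t$ is a function of $S_t$ that is also part of $Y_t$.

*Proof.* Let $Q$ be the output law of the given policy, conditioned on $\tau^{n+d}$ in the second case. Minimizing $\mathbb E[-\log Q]$ is a finite-horizon Markov decision problem with state $(Y^{t-1},S_t^{t+d})$. Backward induction gives a Markov minimizer. Its entropy is at most its value of $\mathbb E[-\log Q]$, which is at most the entropy of the given policy. ∎

### B. Proof of Theorem 3

Let $S_t$ be uniform on $\mathbb Z_3$. The input is $(r_t,b_t)\in\mathbb Z_3\times\{0,1\}$. The output is

$$Y_t=(A_t,B_t)=(r_t+E_t,\;S_t+b_t),$$

where the $E_t$ are independent fair bits. For every policy, with any LA and with or without feedback, the output entropy given all the states is $n$. Hence

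$$H(Y^n)\ge n+I(S^n;B^n)=n+n\log3-H(S^n|B^n).\tag{2}$$

Since $H(S_t|B_t)\le1$, we get $C_\infty\le\log3$ and $C_1^{\rm fb}\le\log3$.

To send a symbol $w_t\in\mathbb Z_3$ with feedback, set $r_t=S_{t+1}+w_t$. Feedback reveals $E_t$, and the encoder sets $b_{t+1}=E_t$. Then $A_t-B_{t+1}=w_t$, so $C_1^{\rm fb}=\log3$. Feedback does not increase $C_\infty$ [3], so $C_\infty=\log3$ as well. As in the scheme of [5], [6], the encoder describes the next state through noise and then repeats what the decoder received.

Without feedback, $B_t$ is a function of $S^{t+d}$. Once the states other than $S_t$ are fixed, it is a nonconstant function of the uniform ternary variable $S_t$. Therefore

$$H(S_t^{t+d}|S^{t-1},B^n)\le H(S_{t+1}^{t+d}|B^n)+H(S_t|S^{t-1},S_{t+1}^{t+d},B_t)\le d+\tfrac23 .$$

Summing over disjoint blocks of length $d+1$ and using (1) and (2) gives the bound on $C_d$. ∎

## V. Proof of Theorem 1

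An optimal encoder merges a defect in one memory cell with a defect in the next, so that both produce the same output pattern. We arrange that each merge changes the posterior of the next cell by a Möbius map. This produces infinitely many posteriors, and each of them causes a kink at its own value of $\theta$.

### A. The Defective Memory

Let $\varepsilon>0$ be a sufficiently small absolute constant and let $\delta=\varepsilon^6/d$. Each time slot is *blank* with probability $1-4\delta$. Otherwise it holds a ternary *cell* of type $\mathsf i,\mathsf a,\mathsf b$ or $\mathsf p$, each with probability $\delta$. Let $\tau_t$ be the type of slot $t$, counting blank as a type.

The *condition* of a cell is the set of values that it can store. A cell is *free* ($\mathbb Z_3$), *stuck at* $j$ ($\{j\}$), or *avoids* $j$ ($\mathbb Z_3\setminus\{j\}$). Given the type, the conditions have probabilities proportional to the following weights.

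| Type | Free | Stuck at $j$, for each $j$ | Avoids $j$, for each $j$ |
|---|---|---|---|
| $\mathsf i$ | $1$ | $\varepsilon/2$ | $0$ |
| $\mathsf a$ | $1$ | $\varepsilon$ | $0$ |
| $\mathsf b$ | $1$ | $\varepsilon$ | $2\varepsilon$ |
| $\mathsf p$ | $1$ | $\varepsilon\theta$ | $0$ |

The state consists of the type and the condition, so there are 20 states. On input $x\in\mathbb Z_3$, a cell stores the first allowed value among $x,x+1,x+2$. The output consists of the type and the stored value. In effect, the encoder chooses any allowed value. It can compute the outputs itself, so $C_d=C_d^{\rm fb}$.

### B. Reduction to Clusters

A *cluster* is a maximal group of cells in which consecutive cells are at most $d$ slots apart. A slot starts a cluster with probability $\rho=4\delta(1-4\delta)^d$. A cluster has more than $j$ cells with probability at most $(4\varepsilon^6)^j$.

Consider one cluster, whose first type is uniform on the four cell types. A *node* at a cell in slot $t$ consists of the types up to slot $t+d$ and the values stored earlier in the cluster. A *cluster policy* $\pi$ chooses an allowed value as a function of the node and $S_t^{t+d}$. Its cost is

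$$J(\pi,\theta)=H(\text{stored values}\mid\text{types}).$$

**Lemma 2.** Each $J(\pi,\cdot)$ is differentiable, the minimum $J^*(\theta)=\min_\pi J(\pi,\theta)$ is attained, and

$$C_d=4\delta\log3-\rho J^*(\theta).$$

The proof is in Appendix A. By the chain rule, $J$ is the sum over nodes of the probability of the node times the conditional entropy of the value stored there. Hence an optimal policy minimizes the conditional cost from every node that has positive probability.

### C. Two Consecutive Cells

We need two families of laws for a condition. Both are understood up to a permutation of $\mathbb Z_3$.

- $\mu_a(c,m)$ has weight $1$ on free and weights $(\varepsilon c,\varepsilon c,\varepsilon m)$ on the stuck conditions.
- $\mu_b(u)$ has weight $1$ on free, weights $(u,\varepsilon,\varepsilon)$ on the stuck conditions, and weight $2\varepsilon$ on each avoiding condition.

Take two independent cells. A *rule* maps their two conditions to a pair $(Y,Z)$ of allowed values. A rule is *near-optimal* if $H(Y,Z)$ is within $\varepsilon^5$ of its minimum. It is *sequential* if $Z$ is a function of $Y$ and the second condition. Put

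$$D(u,\theta)=\frac{\psi_\theta(u\theta)-\psi_\theta(3)}{1+u},\qquad\psi_c(x)=\ell(x+c)-\ell(x).$$

The function $\psi_c$ has a positive derivative in $x$.

**Lemma 3.** Let the second cell have the prior law of its type. In each of the following cases some optimal rule is sequential.

(i) Let the first law be $\mu_a(c,m)$, with $c=m=\frac12$ or with $c=1$ and $m\in[0.55,0.7]$. Let the second type be $\mathsf b$. Under every near-optimal rule, some value of $Y$ gives the second cell the posterior $\mu_b(1/m+\varepsilon)$.

(ii) Let the first law be $\mu_b(u)$ with $u\in[1.4,2.1]$, and let the second type be $\mathsf a$. Under every near-optimal rule, some value of $Y$ gives the second cell the posterior $\mu_a\big(1,\frac{u+2\varepsilon}{1+u+4\varepsilon}\big)$.

(iii) Let the first law be as in (ii), and let the second type be $\mathsf p$. There are two classes of rules, *signalling* and *silent*, that do not depend on $(u,\theta)$. Each contains a sequential rule, and every near-optimal rule belongs to one of them. For any signalling rule and any silent rule,

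$$H_{\rm sig}(Y,Z)-H_{\rm sil}(Y,Z)=\varepsilon D(u,\theta)+O(\varepsilon^2\log\tfrac1\varepsilon).$$

The error bound also holds for the first derivatives in $u$ and $\theta$.

The proof is in Appendix B.

### D. Infinitely Many Kinks

Call a node *spaced* if all earlier gaps between cells, and the gap to the next cell, equal exactly $d$. At such a node the earlier values do not depend on the condition of the next cell. That condition therefore has its prior law and is independent of the current condition.

With probability at least $1-4\varepsilon^6$ the next cell is the last in the cluster. In that event the policy applies a sequential rule. Hence the conditional cost from the node is

$$H(Y,Z)+O(\varepsilon^6).\tag{3}$$

By (9) in Appendix A, the error bound also holds for the first derivatives in $u$ and $\theta$, uniformly over policies and over $d$. In particular, an optimal policy uses a near-optimal rule at each spaced node of positive probability.

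Now follow the types $\mathsf i,\mathsf b,\mathsf a,\mathsf b,\mathsf a,\mathsf b,\dots$ at spacing $d$, and apply parts (i) and (ii) of Lemma 3 alternately. For every $\theta$ and every optimal policy, there is a history of positive probability after which the $n$th cell of type $\mathsf b$ has law $\mu_b(u_n)$, where

$$u_1=2+\varepsilon,\qquad u_{n+1}=1+\varepsilon+\frac{1+2\varepsilon}{u_n+2\varepsilon}.\tag{4}$$

The map in (4) is an injective contraction of $[1.4,2.1]$, and the intermediate values of $m$ lie in $[0.55,0.7]$. The point $u_1$ is not fixed. So the $u_n$ are distinct, do not depend on $\theta$, and converge to $u^*+O(\varepsilon)$, where $u^*=(1+\sqrt5)/2$.

Consider a spaced node with current law $\mu_b(u)$ and next type $\mathsf p$. Let $\Delta(u,\theta)$ be the least conditional cost among continuations that use a signalling rule, minus the least among those that use a silent rule. Both minima are attained, by the compactness argument of Appendix A.

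The function $D$ has the sign of $u\theta-3$, and both of its partial derivatives are positive on the curve $u\theta=3$. Choose a small rectangle $\mathcal U\times\Theta$ centered at $(u^*,3/u^*)$ on which both partial derivatives are positive. Take $\mathcal U$ so narrow that $D<0$ at the lower end of $\Theta$ and $D>0$ at the upper end. This choice does not depend on $\varepsilon$.

By (3) and Lemma 3(iii), for small $\varepsilon$ the cost difference between any signalling continuation and any silent one has both partial derivatives at least $c_0\varepsilon$ on the rectangle. Here $c_0>0$ is an absolute constant. It follows that $\Delta$ is continuous and strictly increasing in each variable, and that it changes sign across $\Theta$. For all large $n$ we have $u_n\in\mathcal U$, so there is a unique $\theta_n$ in the interior of $\Theta$ with $\Delta(u_n,\theta_n)=0$. These $\theta_n$ are distinct because the $u_n$ are.

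Take an optimal policy at $\theta_n$. It reaches a spaced node with law $\mu_b(u_n)$ and next type $\mathsf p$. The probability $p>0$ of this node does not depend on $\theta$, since no earlier cell has type $\mathsf p$. At this node, the best signalling continuation and the best silent continuation are both optimal. Substituting them gives two optimal policies $\pi,\pi'$ with

$$\partial_\theta J(\pi,\theta_n)-\partial_\theta J(\pi',\theta_n)\ge p\,c_0\varepsilon>0.$$

Both cost functions dominate $J^*$ and equal it at $\theta_n$. If $J^*$ were differentiable at $\theta_n$, their derivatives there would agree. So $J^*$ is not differentiable at any of these $\theta_n$, and Lemma 2 completes the proof. ∎

## VI. Proof of Theorem 2

We enlarge the example of Section IV-B so that an efficient encoder must report the next state truthfully. The channel then sees two consecutive states and uses them to run the automaton. The encoder may place a bet, which lowers the output entropy only after an accepted word.

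### A. The Graph and the Matrices

Let $k=48$ and let $q>3k$ be a prime. The graph $\Gamma$ has vertex set $\mathbb Z_q$. For each vertex $v$ and each $\kappa\in[k]$, it has an edge $\{v,v+\kappa\}$ of *color* $\kappa$. It is connected, contains a triangle, and has two edges of each color at each vertex.

**Lemma 4.** Every map of the vertices of $\Gamma$ that sends edges to edges is a color-preserving automorphism.

*Proof.* We use the standard counting argument for vertex-transitive graphs [18]. Let $g$ be such a map with the smallest image $\mathcal I$. Minimality, applied to $v\mapsto g(g(v)+t)$, shows that $g$ maps each translate $\mathcal I+t$ bijectively onto $\mathcal I$. Counting incidences between the translates and $g^{-1}(i)$ gives $q=|\mathcal I|\,|g^{-1}(i)|$ for $i\in\mathcal I$. Since $q$ is prime and $|\mathcal I|\ge2$, we get $|\mathcal I|=q$. So every such map is a bijection, and hence an automorphism. It preserves colors because the ends of an edge of color $\kappa$ have $2k-1-\kappa$ common neighbors. ∎

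Add two absorbing states $\bot$ and $\varnothing$ to the automaton, with $\alpha(\bot)=\alpha(\varnothing)=0$, $\beta(\bot)=-2k$ and $\beta(\varnothing)=0$. Identify its $k$ states with the colors. Let $M_3$ be the matrix with all rows equal to $\alpha$. Let $\nu_0$ be uniform on $[k]$, let $\omega=1/(2k)$, and let $N$ be a large integer. Define

$$T_z(\kappa,\cdot)=\tfrac12\big[\nu_0+(1-\omega)\delta_\varnothing+\omega(2\delta_\kappa-\nu_0)M_z\big],\qquad z=1,2,3,$$

$$T_z(\kappa,\cdot)=\frac{N\nu_0-(T_1+T_2+T_3)(\kappa,\cdot)}{N-3},\qquad z=4,\dots,N.$$

These matrices are stochastic, their entries are at least $1/(4k)$, and $\sum_zT_z(\kappa,\kappa')=N/k$. Put $f(\kappa)=2\beta(\kappa)-\nu_0\beta$, so that $|f|\le6k$.

For a distribution $\nu$ on $[k]$, write $\hat\nu=2\nu-\nu_0$. Then $\nu f=\hat\nu\beta$. For $z\le3$, the matrix $T_z$ sends $\hat\nu$ to $\omega\hat\nu M_z+(1-\omega)\delta_\varnothing$. Thus for every word $w$ over $\{1,2\}$,

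$$\nu T_wf=\omega^{|w|}\hat\nu M_w\beta,\qquad\nu T_3T_wf=\omega^{|w|+1}\alpha M_w\beta.\tag{5}$$

Let $\mathcal N$ be the set of $\nu$ with $\nu T_wf\le0$ for all words $w$ over $[N]$, including the empty word. This set is closed under every $T_z$. We claim:

> **(N)** If the automaton accepts no word, then $\nu_0\in\mathcal N$, and $\nu T_z\in\mathcal N$ for all $\nu$ and all $z\ge3$.

It suffices to check words $w$ over $\{1,2\}$, by considering the last letter that is at least 3. The case $z=3$ is the second identity in (5). Suppose $\nu'=\nu_0$, or $\nu'=\nu T_z$ with $z\ge4$. Then $\hat\nu'=\nu_0+O(1/N)$ is a distribution with mass at least $1/(2k)$ on $\bot$. Hence $\hat\nu'M_w\beta\le-1+1=0$, and the first identity applies.

### B. The Channel

The state $s$ is a uniformly random edge of $\Gamma$, with color $\kappa(s)$. The output is

$$Y=(A,B,Z,R)\in\mathbb Z_q\times\mathbb Z_q\times[N]\times[4]^2 .$$

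Its four components are independent given the input and the state. In the following table $a\in\mathbb Z_q$, $i\in[4]$, $r$ is an edge, and $b$ selects one of the two ends of $s$.

| Input | $A$ | $B$ | $Z$ | $R$ |
|---|---|---|---|---|
| idle $(a,i)$ | $a$ | uniform end of $s$ | uniform | uniform on $\{i\}\times[4]$ |
| step $(r,b)$ | uniform end of $r$ | end $b$ of $s$ | $z$ with probability $\frac kNT_z(\kappa(s),\kappa(r))$ | uniform on $[4]\times\{1\}$ |
| bet $(r,b)$ | uniform end of $r$ | end $b$ of $s$ | uniform | $\lambda_s$ |

The law $\lambda_s$ puts mass $\frac12+\eta f(\kappa(s))$ on $(1,2)$. It divides the rest equally among $(2,2),(3,2),(4,2),(2,3)$. Here $\eta>0$ is a small rational. There are six *modes*: step, bet, and idle with each of the four values of $i$. The constants $N$ and $\eta$ will be the same for all automata.

Put $H_0=\log(4qN)$ and $L=\log(q/2)$. The state is always one of the $2k$ edges at $B$, so

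$$I(S;B)\ge L\quad\text{when }S\text{ is uniform.}\tag{6}$$

Let $\zeta\ge0$ be a constant such that $H(W(\cdot|x,s))\ge H_0-L-\zeta$ for all $x,s$ and all automata. We have $H_0-L=3+\log N$ and $H(Z|x,s)\ge(1-3k/N)\log(N-3)$. So we may let $\zeta\to0$ as $N\to\infty$ and $\eta\to0$.

Given $S_1=s$, a policy chooses $X_1=\phi_s(S_2)$ for some map $\phi_s$. The map is *honest* if its mode is always step or always bet, its $b$ is constant, and $r=g(S_2)$ for an automorphism $g$. The *star law* $\sigma(v,\nu)$ gives probability $\nu(\kappa)/2$ to each of the two edges of color $\kappa$ at $v$.

Under an honest map, $(A,Z)$ is uniform for every value of $S_1$. Suppose that $S_1\sim\sigma(v,\nu)$, or that $S_1$ is a known edge at $v$ and $\nu=\delta_{\kappa(S_1)}$. Suppose also that all the maps are honest, with a common mode, a common $g$, and $B=v$. Bayes' rule gives

$$\begin{array}{lll}\text{step:}&H(Y_1)=H_0,&S_2\mid Y_1\sim\sigma(g^{-1}(A),\nu T_Z),\\[2pt]\text{bet:}&H(Y_1)=H_0-G(\nu),&S_2\mid Y_1\sim\sigma(g^{-1}(A),\nu_0).\end{array}\tag{7}$$

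Here $G(\nu)=2p-h_2(p)$ with $p=\frac12+\eta\nu f$. For small $\eta$, we have $G(\nu)>0$ if and only if $\nu f>0$. Also $G(\nu)\le\zeta$, by concavity of entropy.

### C. Achievability

Under a uniform state, each idle input gives an output that is uniform on a set of size $2^{H_0}$. These $4q$ sets partition $\mathcal Y$. Hence $C_0\ge\log(4q)=\log|\mathcal Y|-H_0$.

Suppose that the automaton accepts $w$. Consider the feedback policy with $r_t=S_{t+1}$ and $B_t=A_{t-1}$. It bets exactly when the previous $|w|+1$ uses were steps whose letters $Z$ spelled $3w$. At time 1 it picks $b$ arbitrarily, and at time $n$ it idles.

By (5) and (7), each step between these times has conditional entropy $H_0$, and each bet has conditional entropy $H_0-c$ for one fixed $c>0$. Every $|w|+2$ consecutive uses contain a bet with probability at least $N^{-|w|-1}$. So for large $n$ the output law $P$ of this policy has $H(P)<nH_0$.

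Let $V$ select this policy with probability $t$, and a uniformly random idle sequence otherwise. Entropy is stationary at the uniform law, so

$$I(V;Y^n)=n\log(4q)+t\,(nH_0-H(P))-O(t^2).$$

Taking $t$ small gives $C_1^{\rm fb}>\log(4q)$.

### D. Converse

We treat two cases together: the case without feedback, and the case with feedback in which the automaton accepts no word. With feedback, call a map *bad* if it is neither constant nor honest. Without feedback, call every nonconstant map bad. The next lemma, proved in Appendix C, gives each deviation a fixed price.

**Lemma 5.** There is $\gamma>0$ such that the following hold for all large $N$, all small $\eta$, all automata and all policies.

(i) If $S_1=s$ and $\phi_s$ is bad, then $I(S_2;Y_1)\ge\gamma$ and $I(S_2;Y_1,B_2)\ge L+\gamma$.

(ii) Let $S_1$ be uniform and let no $\phi_s$ be bad. Unless all the maps equal one idle constant, $I(S_1;Y_1)\ge L+\gamma$.

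(iii) Let $S_1\sim\sigma(v,\nu)$ with $\min\nu\ge1/(4k)$. On its support, let no map be bad and let some map be honest. Unless all these maps are honest with a common mode and with $B=v$, we have $I(S_1;Y_1)\ge\gamma$. If they are, but their automorphisms are not all equal, then $I(S_2;B_2|Y_1)\ge\gamma$.

Fix $N$ and $\eta$ so that Lemma 5 applies and $8|\mathcal S|\zeta\le\min(\gamma,1)$. Write $e=H(Y^n)-nH_0$.

**Lemma 6.** For every $n$ and every policy:

(a) If $S_1$ is uniform, then $e\ge0$.

(b) In the feedback case, if $S_1\sim\sigma(v,\nu)$ with $\min\nu\ge1/(4k)$, then $e\ge-L-\zeta-2\zeta\mathbb 1\{\nu\notin\mathcal N\}$.

(c) If $S_1=s$, then $e\ge-L-4\zeta$. If moreover $n\ge1$ and $\phi_s$ is bad, then $e\ge-L-4\zeta+\gamma/2$.

*Proof.* We use induction on $n$; for $n=0$ we have $e=0$. In the feedback case we may take the policy to be Markov, by Lemma 1. Its continuation after $Y_1$ is then a policy for the posterior law of $S_2$.

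*Proof of (c).* If $\phi_s$ is constant, then $H(Y_1)\ge H_0-L-\zeta$ and $S_2$ remains uniform. So (a) at length $n-1$ gives $e\ge-L-\zeta$. If there is feedback and $\phi_s$ is honest, then (7) and (b) at length $n-1$ give $e\ge-L-4\zeta$. If $\phi_s$ is bad and $n\ge2$, then

$$\begin{aligned}H(Y^n)&\ge H(Y_1|S_2)+I(S_2;Y_1,B_2)+H(Y_2^n|S_2,Y_1)\\&\ge(H_0-L-\zeta)+(L+\gamma)+\big((n-1)H_0-L-4\zeta\big).\end{aligned}$$

The three terms are bounded by the definition of $\zeta$, by Lemma 5(i), and by (c) at length $n-1$. For $n=1$, use $H(Y_1)=H(Y_1|S_2)+I(S_2;Y_1)$ and Lemma 5(i). This proves (c).

In (a) and (b), every state in the support of $S_1$ has probability at least $1/|\mathcal S|$. Since $H(Y^n)\ge I(S_1;Y_1)+H(Y^n|S_1)$, part (c) at length $n$ yields

$$e\ge I(S_1;Y_1)-L-4\zeta+4\zeta\,\mathbb 1\{\text{some map on the support is bad}\}.\tag{8}$$

*Proof of (a).* If some map is bad, apply (6) and (8). If none is bad and the maps are not one idle constant, apply Lemma 5(ii) and (8). In the remaining case $H(Y_1)=H_0$. Moreover $H(Y_2^n|Y_1,S_1)\ge(n-1)H_0$, by (a) at length $n-1$.

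*Proof of (b).* If some map is bad, (8) gives $e\ge-L$. If all maps are constant, conditioning on $S_1$ and using (a) at length $n-1$ gives $e\ge-L-\zeta$.

Otherwise Lemma 5(iii) applies. In its first alternative, (8) gives $e\ge-L$. In its second, $H(Y_1)\ge H_0-\zeta$, which suffices for $n=1$. For $n\ge2$, part (c) at length $n-1$ gives

$$e\ge-\zeta+I(S_2;B_2|Y_1)-L-4\zeta\ge-L.$$

The only case left is that of (7), and we apply (b) at length $n-1$. If $\nu\in\mathcal N$, then $H(Y_1)\ge H_0$, and by (N) the next color law is again in $\mathcal N$. So $e\ge-L-\zeta$. If $\nu\notin\mathcal N$, then $H(Y_1)\ge H_0-\zeta$. By (N), the next color law leaves the complement of $\mathcal N$ unless $Z\in\{1,2\}$, an event of probability $2/N\le\frac12$. So $e\ge-L-3\zeta$. ∎

By Lemma 6(a) and (1), we always have $C_1\le\log(4q)$, and we have $C_1^{\rm fb}\le\log(4q)$ when no word is accepted. Together with Section VI-C, this proves the displayed statement of Theorem 2. The undecidability claims follow from Fact 2 and the equality $C_0^{\rm fb}=C_0$. ∎

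## VII. Conclusions

The single-letter formulas of Shannon and of Gel'fand and Pinsker have no counterpart at any finite positive look-ahead. This is so even for a deterministic point-to-point channel with an i.i.d. state. With one symbol of look-ahead, there is also no algorithmic test for the usefulness of feedback. Exact solutions such as that of [6] must therefore rely on special features of the channel. We have not determined whether exact comparison with a threshold is decidable for $C_d$ without feedback, or for $C_d^{\rm fb}$ at a fixed $d\ge2$.

## Appendix A: Proof of Lemma 2

Fix a cluster policy and a pattern of types with $j$ cells. The probability of a sequence of conditions is a product of $j$ factors. Each factor has a logarithmic derivative in $\theta$ bounded by an absolute constant $c$. The same is true in $u$ when the first cell has law $\mu_b(u)$. So every output probability $p$ satisfies $|\partial p|\le cjp$, and the entropy $H$ of the stored values satisfies

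$$H\le j\log3,\qquad|\partial H|=\Big|\sum(\partial p)\log p\Big|\le cj^2\log3.\tag{9}$$

The number of cells has a geometric tail, so $J(\pi,\cdot)$ is differentiable. The cluster policies form a countable product of finite sets, which is compact. By the same tail bound, $J(\cdot,\theta)$ is continuous on this product. Hence the minimum is attained.

*Converse.* The types are independent of $M$, so

$$I(M;Y^n)\le I(M;Y^n|\tau^{n+d})\le4\delta n\log3-H(Y^n|\tau^{n+d},M).$$

By Lemma 1 it suffices to bound the last term for a Markov policy. Extend that policy arbitrarily to the end of the last cluster, which adds $O(1)$ to the entropy.

The values stored before a cluster starts do not depend on the states in that cluster, because $d$ blanks intervene. Given these values and the earlier types, the policy acts on the cluster as a cluster policy. So each cluster contributes at least $J^*(\theta)$ on average, and the total is at least $n\rho J^*(\theta)-O(1)$.

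*Achievability.* Let $V=(V_1,\dots,V_n)$ be uniform on $\mathbb Z_3^n$. The encoder subtracts $V_t$ from the allowed set in slot $t$. It runs an optimal cluster policy on the shifted conditions and adds $V_t$ to each chosen value.

The law of the conditions is shift-invariant. So given the types, the stored values are uniform, and given also $V$, their entropy is at most $n\rho J^*(\theta)+O(1)$. Append $d$ slots with arbitrary inputs. Then

$$I(V;Y^{n+d})\ge n\big(4\delta\log3-\rho J^*(\theta)\big)-O(1).$$

Letting $n\to\infty$ completes the proof. ∎

## Appendix B: Proof of Lemma 3

Call a pair of values $(y,z)$ an *outcome*, in row $y$ and column $z$. Each pair of conditions has a product weight of order $1$, $\varepsilon$ or $\varepsilon^2$.

Suppose that a pair of probability $w$ is moved to another allowed outcome that is at least as probable as its present one. Since $\ell''\ge1$ on $(0,1]$, the entropy falls by at least $w^2$, and $w^2>\varepsilon^5$ for small $\varepsilon$. This gives the following property.

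> **(E)** A near-optimal rule sends each pair to the strictly most probable of its allowed outcomes.

In particular, optimal rules are sequential.

A near-optimal rule sends all pairs of order 1 to one *main* outcome, since otherwise its entropy would not tend to zero with $\varepsilon$. By (E), every pair that allows the main outcome goes there too. Let $\Omega$ be the total weight of order 1. Let $\varepsilon M_o$ be the weight of order $\varepsilon$ sent to each other outcome $o$; we call $M_o$ its *mass*. With $M=\sum_oM_o$,

$$H(Y,Z)=\frac\varepsilon\Omega\Big[M\log\frac{\mathrm e\,\Omega}\varepsilon-\sum_o\ell(M_o)\Big]+O(\varepsilon^2\log\tfrac1\varepsilon).\tag{10}$$

Each nonzero outcome probability is a power of $\varepsilon$ times a smooth positive function of the parameters. So (10) may be differentiated in $u$ and $\theta$. There are finitely many rules, so all error terms are uniform. A near-optimal rule must therefore first minimize $M$ and then maximize $\sum\ell(M_o)$, whenever the alternatives differ by a fixed amount.

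*Part (i).* Minimizing $M$ puts the main outcome in a row whose stuck weight is $\varepsilon c$. Name that outcome $(0,0)$. The pairs of order $\varepsilon$ that do not allow it are:

- two row items (stuck at $y$, free), $y=1,2$, of masses $c$ and $m$;
- two column items (free, stuck at $z$), $z=1,2$, each of mass $1$;
- the item (free, avoids 0), of mass $2$.

An outcome holds at most one row item and at most one column item. So the mass vector $(c+3,m+1)$ strictly majorizes every other feasible one. After relabeling, $(1,1)$ holds mass $c+3$, and $(2,2)$ holds the row item of mass $m$ and a column item.

A free first cell therefore stores 2 exactly when the second cell is stuck at 2. The likelihood of $Y=2$ is proportional to $\varepsilon m+\mathbb 1\{\text{second cell is stuck at }2\}$. The posterior weight of that condition, relative to free, is $\varepsilon(1+\frac1{\varepsilon m})=1/m+\varepsilon$. The other weights are unchanged, which proves (i).

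*Parts (ii) and (iii).* Let the second cell have stuck weight $\varepsilon c$, where $c=1$ or $c=\theta$. Let the first cell have weight $u$ on stuck at 0. The main outcome lies in row 0; name it $(0,0)$. The pairs of order $\varepsilon$ that do not allow it are:

- (stuck at 0, stuck at $z$), $z=1,2$, each of mass $uc$ and forced to $(0,z)$;
- two row items (stuck at $y$, free), $y=1,2$, each of mass $1$;
- the item (avoids 0, free), of mass $2$;
- two column items (free, stuck at $z$), $z=1,2$, each of mass $c$.

Thus $M$ is fixed. Before the column items are placed, the masses are either $(3,1,uc,uc)$ or $(2,1,1,uc,uc)$. The two column items go to distinct outcomes, and adding one to a mass $x$ gains $\psi_c(x)$. The first vector has a strictly larger $\sum\ell$ and offers gains at least as large.

Since $uc\ge1.4$, all placements but the following two lose by a fixed amount.

- *Signalling:* one column item joins the mass 3, and the other joins a mass $uc$.
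- *Silent:* both column items join the masses $uc$.

These placements define the two classes. Each is realized by a sequential rule that takes $Z=Y$ whenever this is allowed. Their values of $\sum\ell$ differ by $\psi_c(3)-\psi_c(uc)$. Now (10), with $\Omega=1+u$, gives (iii).

In (ii) we have $uc\le2.1<3$, so the rule is signalling. After relabeling, $(1,1)$ has mass $4$, $(0,1)$ has mass $u$, and $(0,2)$ has mass $u+1$. Every other non-main outcome has mass at most $1$.

The first-cell conditions that allow 0 are free, stuck at 0, avoids 1 and avoids 2. Their total weight is $1+u+4\varepsilon$. By (E), all of them store 0 unless the second cell is stuck at 1. In that case only stuck at 0 and avoids 1 do so, with total weight $u+2\varepsilon$. Conditioning on $Y=0$ thus multiplies the relative weight of stuck at 1 by $\frac{u+2\varepsilon}{1+u+4\varepsilon}$, which proves (ii). ∎

## Appendix C: Proof of Lemma 5

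Define the *ideal* channel by setting $\eta=0$ and making $Z$ uniform in every mode. For each input and state, it differs from $W$ by at most $3k/N+6k\eta$ in total variation.

If $\Pr(U\ne U')\le\epsilon\le\frac12$, then conditioning on the indicator of $U\ne U'$ shows that

$$|H(S|U)-H(S|U')|\le h_2(\epsilon)+\epsilon\log|\mathcal S|.$$

This bound does not depend on the alphabet of $U$. So it suffices to prove the lemma for the ideal channel and then halve $\gamma$.

In the ideal channel $Z$ is independent randomness. We condition on it and write $Y=(A,B,R)$. The maps $\phi_s$ range over a finite set. The law $\nu$ and the conditional law of $B_2$ given $(Y_1,S_2)$ range over compact sets. None of these sets depends on $N$ or on the automaton. It is therefore enough to prove the inequalities strictly, with $\gamma=0$.

Call $\sum_y\min(P(y),P'(y))$ the *overlap* of two laws. The laws of $R$ in distinct modes have overlap at most $\frac14$. Given the state, distinct inputs have distinct output laws.

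*Part (i).* A bad map is nonconstant, so $I(S_2;Y_1)>0$. Suppose that $I(S_2;Y_1,B_2)=L$. Then the posterior of $S_2$ is always uniform on the edges at $B_2$. Hence

$$x_v(y)=\Pr(Y_1=y,\,B_2=v\mid S_2=s')$$

is the same for all edges $s'$ at $v$. The output law of the input $\phi_s(\{v,v'\})$ is $x_v+x_{v'}$.

The total masses of $x_v$ and $x_{v'}$ add up to 1 on each edge. Since $\Gamma$ is connected and contains a triangle, every $x_v$ has mass $\frac12$. So the output laws of two adjacent edges have overlap at least $\frac12$. It follows that $\phi_s$ uses a single mode.

Now project the measures onto $(A,B)$. Every input gives a uniform law on two points. Suppose that some $x_v$ charges two points. Then all edges at $v$ have the same law, and $x_{v'}$ charges the same two points for each neighbor $v'$. By connectivity, $\phi_s$ is constant, so it is not bad.

Otherwise each $x_v$ is concentrated on one point $(g(v),b(v))$, and adjacent vertices have different points. In an idle mode, $b(\cdot)$ would properly 2-color $\Gamma$, which is impossible. In the other two modes, $b(\cdot)$ is constant and $g$ sends edges to edges. By Lemma 4, $\phi_s$ is honest, and $B_2=g^{-1}(A_1)$.

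With feedback, an honest map is not bad. Without feedback, $B_2$ and $A_1$ are independent given $S_2$, while $A_1$ is not determined by $S_2$. So $B_2=g^{-1}(A_1)$ is impossible. This proves (i).

*Part (ii).* Suppose that $I(S_1;Y_1)=L$. As in (i), the measure $\Pr(Y_1\in\cdot\,,\,B_1=v\mid S_1=s)$ is the same for all edges $s$ at $v$, and it has mass $\frac12$. A map that is not bad makes $B_1$ deterministic given $S_1$, unless it is an idle constant. So all the maps are idle constants. Adjacent edges give the same law of $(A,R)$, so the constants agree.

*Part (iii).* Suppose that $I(S_1;Y_1)=0$. Then all edges at $v$ give the same output law. Their only common end is $v$, so $B_1=v$. The law of $R$ determines the mode. An honest map makes $A$ uniform on $\mathbb Z_q$, and a constant map does not. So all the maps are honest, with a common mode.

Finally, suppose that two of their automorphisms differ. For some value of $A_1$, the posterior of $S_2$ then charges all edges at two different vertices. These edges have no common end. So $B_2$, which is an end of $S_2$, cannot be conditionally independent of $S_2$. Hence $I(S_2;B_2|Y_1)>0$. ∎
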